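# SHARP GAUSSIAN APPROXIMATION OF THE VARIATIONS OF THE SOLUTION TO A STOCHASTIC HEAT EQUATION

Claude

*Autonomous unpublished manuscript*

Let $F(t)$ be the solution to the additive stochastic heat equation at a fixed point in space. Swanson proved that centered sums of smooth random functions of the increments of $F$ converge to a Brownian motion independent of $F$. We determine the rate in this theorem, in the uniform norm, for arbitrary measurable functions. The sums obey Sakhanenko's Gaussian approximation inequality for every moment $p>2$, as if the summands were independent. For identically distributed nonlinear functions, with or without alternating signs, the distance to Brownian motion is $O(n^{-1/2}\log n)$ if and only if the summands have an exponential moment. Our couplings also approximate $F$, and so quantify the asymptotic independence.

**1. Introduction.** Consider the equation $u_t=\frac12u_{xx}+\dot W$ on $[0,\infty)\times\mathbb R$, driven by space-time white noise and started from zero. The process $F(t)=u(t,0)$ is centered and Gaussian, with

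$$EF(s)F(t)=(2\pi)^{-1/2}\big(|t+s|^{1/2}-|t-s|^{1/2}\big).\tag{1.1}$$

For $n\ge2$, put $t_j=j/n$, $\Delta F_j=F(t_j)-F(t_{j-1})$, $\sigma_j^2=E\Delta F_j^2$ and $X_j=\Delta F_j/\sigma_j$. Given independent random functions $h_j$, independent of $F$ and centered under the standard normal law, form

$$B_n(t)=\sum_{j=1}^{\lfloor nt\rfloor}\sigma_j^2h_j(X_j).$$

The main result of Swanson [23, Theorem 3.8] states that $(F,B_n)\Rightarrow(F,\kappa B)$, where $B$ is a Brownian motion independent of $F$. It assumes that the $h_j'$ are Lipschitz and that the variances of the increments of $B_n$ converge. It gives no rate.

We prove that $B_n$ admits the same Gaussian approximations as a sum of independent variables. Let $(F',G_n)$ be a centered Gaussian pair with the same covariance function as $(F,B_n)$, and take all suprema over $[0,1]$. Theorem 3.6 provides, for each $p>2$, a coupling with

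$$\big\|\sup|B_n-G_n|\big\|_p\le C_p\Big(\sum_{j\le n}E|\sigma_j^2h_j(X_j)|^p\Big)^{1/p},\qquad \big\|\sup|F-F'|\big\|_p\le C_p\frac{\sqrt{\log n}}{n^{1/4}}.\tag{1.2}$$

The first bound is Sakhanenko's inequality [22]. It holds here with no regularity, stationarity or nondegeneracy assumption. Under an exponential moment and a nondegeneracy condition, Theorem 3.7 gives the rate of Komlós, Major and Tusnády [15]:

$$\big\|n^{1/2}\sup|B_n-G_n|+n^{1/4}\sup|F-F'|\big\|_p\le C(p+\log n).\tag{1.3}$$

In Section 4 we recover Swanson's theorem for measurable $h_j$ under a Lindeberg condition, which has to be added to the statement in [23]. For identically distributed $h_j$, with or without alternating signs, we replace $G_n$ by a Brownian motion independent of $F'$. We also show that the rates for $B_n$ are optimal.

Limit theorems of this kind go back to Breuer and Major [10]. Nonstationary arrays are treated by Bardet and Surgailis [2]. Functional convergence for a fixed function in $L^p$, $p>2$, is due to Nourdin and Nualart [20]; see [11] for self-similar processes. Finite variance was recently shown to suffice by Mansanarez, Poly and Zheng [17], Milesis and Zheng [19] and Ben Hariz [3]. Bourguin and Campese obtained functional rates in Hilbert norms [8], and a bound for the uniform norm that is not claimed to be optimal [9].

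For dependent sequences, Berkes, Liu and Wu [4] reached the rate $n^{1/p}$ under decay conditions on functional dependence measures; see also [7, 26]. For a merely measurable function of $X_j$, these measures need not decay at any prescribed rate. Merlevède and Rio [18] reached the rate $\log n$ for geometrically ergodic Markov chains, whereas the correlations of our $X_j$ decay only like $|i-j|^{-3/2}$.

The proof has two steps. First, we write the increments of $F$ as sums of independent variables carried by the edges of a graph, condition on most of the edges, and apply Sakhanenko's theorems. Conditioning before applying Sakhanenko's theorem is an idea of [4]. Second, we embed what remains in a continuous martingale, as in Eldan, Mikulincer and Zhai [13], and transport its law to a Gaussian law. The velocity comes from Gaussian integration by parts, as in [5, 16]. The main point is to choose this velocity so that each dyadic scale is moved using only the Gaussian noise at that scale and coarser ones. Dyadic schemes originate in [15]; Chatterjee [12] combined one with Stein's method, and Haar coordinates are used for Gaussian couplings in [6, 26].

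Our couplings depend on $n$ and $p$. As in [23, Theorem 3.8], the partition is uniform. We do not claim that the errors in $F$ are optimal.

**2. The increments of $F$.** Throughout, $\chi,\chi_1,\chi_2,\dots$ are independent standard normal variables, independent of everything introduced before them. We write $\rho_d=(1+|d|)^{-3/2}$. Set

$$\gamma_k=2\sqrt k-\sqrt{k-1}-\sqrt{k+1},\qquad w_{ij}=\gamma_{|i-j|}+\gamma_{i+j-1}\ (i\ne j),\qquad \nu_j^2=2-\gamma_{2j-1}.$$

The $\gamma_k$ are positive and decreasing, with $\gamma_k\le C\rho_k$ and $\sum_{k\ge1}\gamma_k=1$. Hence $\sqrt2\le\nu_j^2\le2$ and $w_{ij}\le C\rho_{i-j}$. Put $\phi_j=(2\pi n)^{1/4}\Delta F_j$.

LEMMA 2.1. *We have $\phi_j=\nu_jX_j$. If $Z_{ij}=-Z_{ji}$, $i<j$, are independent Brownian motions on $[0,1]$, then $(\phi_j)$ has the law of $\big(\sum_{i\ne j}\sqrt{w_{ij}}\,Z_{ji}(1)\big)_j$.*

PROOF. From (1.1), $E\phi_j^2=\nu_j^2$ and $E\phi_i\phi_j=-w_{ij}$ for $i\neq j$; compare [23, (2.5), (2.7)]. Moreover,

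$$\sum_{i\ne j}w_{ij}=\sum_{k<j}\gamma_k+\sum_{k\ge1}\gamma_k+\sum_{k\ge j}\gamma_k-\gamma_{2j-1}=\nu_j^2 .$$

So the two Gaussian sequences have the same covariance. □

We adopt this representation and call the $Z_{ij}$ *edges*. Only indices $j\le N$ are used, where $N\in\{n,n+1\}$ is even. For each $j$, the edges from $j$ to indices beyond $N$ may be merged into one.

Group the indices into *pairs* $\{2b-1,2b\}$, and write $j'$ for the partner of $j$. Call $Z_{jj'}$ an *inner* edge. Let $\mathcal Y_s$ be the filtration of the other edges, and let $\mathcal Y=\mathcal Y_1$. Define

$$Y_j(s)=\nu_j^{-1}\sum_{i\ne j,j'}\sqrt{w_{ij}}\,Z_{ji}(s),\qquad Y_j=Y_j(1),\qquad\phi_j^\circ=\nu_jY_j .$$

Then $X_j=Y_j+\epsilon_jZ_{jj'}(1)$, and $Y_j,Y_{j'},Z_{jj'}(1)$ are independent. Also

$$\tfrac14\le\gamma_1/2\le\epsilon_j^2\le(\gamma_1+\gamma_2)/\sqrt2\le\tfrac12.$$

The last bound applies to every $|EX_iX_j|$ with $i\ne j$. Inner edges cancel in the sum over a pair, so $\phi$ and $\phi^\circ$ have the same pair sums.

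Put $\theta_{rj}=E[(\phi_1^\circ+\dots+\phi^\circ_r)Y_j]$ and $\theta'_{rj}=E[(\phi_1+\dots+\phi_r)X_j]$. Only edges joining $j$ to the other side of the cut between $r$ and $r+1$ contribute to these covariances. Therefore

$$|\theta_{rj}|+|\theta'_{rj}|\le C(1+|j-r|)^{-1/2}.\tag{2.1}$$

A random variable is *attached to $j$* if it is a function of the edges meeting the pair of $j$ and of further independent randomness private to that pair. A finite family $(\psi_i)$ is *local* if, for some fixed $d$, each $\psi_i$ is a function of variables attached to $i$ and to $i+d$. Each independent source is then used by at most eight of the $\psi_i$. Finner's inequality [14] says that, in this situation,

$$E\prod_i|\psi_i|\le\prod_i\|\psi_i\|_8.\tag{2.2}$$

LEMMA 2.2. *Let $(\psi_i)$ be local and centered. For $q\ge2$ and $\ell>0$,*

$$E\Big|\sum\psi_i\Big|^q\le C_q\Big(\big(\textstyle\sum E\psi_i^2\big)^{q/2}+\sum E|\psi_i|^q\Big),\tag{2.3}$$

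$$\Big\|\sum\psi_i\Big\|_q\le C\Big(\big(q\textstyle\sum E\psi_i^2e^{|\psi_i|/\ell}\big)^{1/2}+q\ell\Big),\tag{2.4}$$

*where the last constant is absolute.*

PROOF. Let $V=\sum E\psi_i^2$. For $t,y>0$, (2.2) and Bennett's estimate give

$$E\exp\Big(t\sum(\psi_i\wedge y)\Big)\le\exp\big(V(e^{8ty}-1)/(8y^2)\big).$$

Take $y=x/(8q)$ and $e^{8ty}=1+xy/V$, and argue in the same way for $-\psi_i$. This yields

$$P\Big(\Big|\sum\psi_i\Big|>x\Big)\le\sum P\Big(|\psi_i|>\frac x{8q}\Big)+2e^q\Big(1+\frac{x^2}{8qV}\Big)^{-q}.$$

Integration gives (2.3). For $|t|\le1/(8\ell)$, (2.2) also gives $Ee^{t\sum\psi_i}\le\exp(4t^2\sum E\psi_i^2e^{|\psi_i|/\ell})$, which implies (2.4). □

We shall use two theorems of Sakhanenko [21, 22]; see also the survey [25]. Let $\eta_i$ be finitely many independent centered variables. Let $\Delta$ be the largest absolute difference between their partial sums and those of independent centered normal variables with the same variances.

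(S1) For $p>2$, there is a coupling with $E\Delta^p\le C_p\sum E|\eta_i|^p$.

(S2) If $\lambda>0$ and $\lambda E|\eta_i|^3e^{\lambda|\eta_i|}\le E\eta_i^2$ for all $i$, there is a coupling with $Ee^{c\lambda\Delta}\le1+\lambda(\sum E\eta_i^2)^{1/2}$, where $c>0$ is absolute.

**3. Main results.** Our only standing hypothesis is the following.

ASSUMPTION 3.1. Each $h_j(x)$ is a measurable function of $(x,\omega_j)$, where the $\omega_j$ are independent of each other and of $F$. Moreover, $Eh_j(\chi)=0$ and $Eh_j(\chi)^2<\infty$. The $h_j$ may depend on $n$.

Let $\xi_j$ be a constant multiple of $\sigma_j^2h_j(X_j)$, to be specified below. Write

$$c_j=E\xi_jX_j,\qquad\xi_j^\perp=\xi_j-c_jX_j,\qquad a_j^2=E(\xi_j^\perp)^2,\qquad\eta_b=\xi_{2b-1}+\xi_{2b}.$$

The $\eta_b$ are conditionally independent given $\mathcal Y$.

LEMMA 3.2. (a) $E\operatorname{Var}(\eta_b\mid\mathcal Y)\ge\frac38(a_{2b-1}^2+a_{2b}^2)$.

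(b) *If $\psi$ is a bounded centered function of $(X_j,\omega_j)$, then $E[\psi\mid\mathcal Y]=\int_0^1D\,dY_j$, where $D(s)$ is a function of $(s,Y_j(s))$ and $D(s)^2\le4E[\psi^2\mid\mathcal Y_s]$.*

PROOF. (a) Let $j,j'$ form the pair, and put $Z=Z_{jj'}(1)$, $\bar\xi_j=E[\xi_j\mid X_j]$ and $I_j=\bar\xi_j-E[\bar\xi_j\mid Y_j]-E[\bar\xi_j\mid Z]$. Then $\eta_b-E[\eta_b\mid\mathcal Y]$ is the orthogonal sum of $\xi_j-\bar\xi_j$, $\xi_{j'}-\bar\xi_{j'}$, $I_j$, $I_{j'}$ and a function of $Z$. If $b_q$ are the orthonormal Hermite coefficients of $\bar\xi_j$, then

$$EI_j^2=\sum_{q\ge1}b_q^2\big(1-\epsilon_j^{2q}-(1-\epsilon_j^2)^q\big)\ge2\epsilon_j^2(1-\epsilon_j^2)\sum_{q\ge2}b_q^2\ge\frac38\sum_{q\ge2}b_q^2 .$$

Since $a_j^2=E(\xi_j-\bar\xi_j)^2+\sum_{q\ge2}b_q^2$, (a) follows.

(b) Let $g(X_j)=E[\psi\mid X_j]$ and $\varsigma^2=1-s(1-\epsilon_j^2)\ge1/4$. Then $E[\psi\mid\mathcal Y_s]=f(s,Y_j(s))$, where $f(s,y)=Eg(y+\varsigma\chi)$. Apply Itô's formula, and then the Cauchy–Schwarz inequality to $\partial_yf=\varsigma^{-1}E[\chi g(y+\varsigma\chi)]$. □

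For $x\in\mathbb R^N$, let $|x|_*=\max_r|x_1+\dots+x_r|$. On $\mathbb R^N\times\mathbb R^N$ we use the norm $|(x,y)|=\varpi|x|_*+|y|_*$, and $d_p$ denotes the corresponding $L^p$ Wasserstein distance. A hat denotes a centered Gaussian vector with the same covariance. We work in two settings.

(A) Here $p>2$, $\sum_jE|\xi_j|^p=1$ and $\varpi=(\log N)^{-1/2}$. Constants depend only on $p$. We put $\mathcal E=\mathcal Y$.

(B) Here $Ee^{c|\xi_j|}\le C$, $a_j^2\ge c$, $p\ge2\vee\log N$ and $\varpi=1$. Constants depend only on these $c$ and $C$, and not on $p$. We put $\mathcal E=\mathcal Y\vee\sigma(\eta_b1_{\{|\eta_b|>K_0\}}:b\le N/2)$, with $K_0$ chosen below.

In both settings the $\eta_b$ are conditionally independent given $\mathcal E$. Define

$$v_{2b-1}=v_{2b}=\tfrac12\operatorname{Var}(\eta_b\mid\mathcal E),\qquad\alpha_{2b-1}=0,\qquad\alpha_{2b}=E[\eta_b\mid\mathcal E]-E[\eta_b\mid\mathcal Y],$$

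$$\xi_j^\circ=E[\xi_j\mid\mathcal Y]+\alpha_j+\sqrt{v_j}\,\chi_j .$$

In (A), $\alpha=0$ and $Ev_j\ge\frac3{16}a_j^2$. In (B), let $\eta_b'$ be a copy of $\eta_b$ that is conditionally independent of it given $\mathcal Y$. Then

$$E\operatorname{Var}(\eta_b\mid\mathcal E)\ge\tfrac12E\big[(\eta_b-\eta_b')^2;\,|\eta_b|\vee|\eta_b'|\le K_0\big]\ge E\operatorname{Var}(\eta_b\mid\mathcal Y)-CP(|\eta_b|>K_0)^{1/2}.$$

By Lemma 3.2(a), we can fix a constant $K_0$ such that $Ev_j\ge c$ for all $j$. Note that $|\eta_b-E[\eta_b\mid\mathcal E]|\le2K_0$.

LEMMA 3.3. *The distance $d_p$ between $(\phi,\xi)$ and $(\phi^\circ,\xi^\circ)$ is at most $C$ in* (A) *and at most $Cp$ in* (B). *The same holds for their Gaussian counterparts.*

PROOF. Conditionally on $\mathcal E$, apply (S1) in (A), or (S2) with $\lambda=1/(4K_0)$ in (B), to the variables $\eta_b-E[\eta_b\mid\mathcal E]$. Averaging over $\mathcal E$ is legitimate by the convexity of transport costs [24, Theorem 4.8]. This couples the even partial sums of $\xi$ and $\xi^\circ$ with the stated error, while those of $\phi$ and $\phi^\circ$ agree.

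The pair sums of $(\phi,\xi)$ and $(\phi^\circ,\xi^\circ)$ have the same covariance. So the Gaussian counterparts can be given identical even partial sums.

An odd partial sum differs from an even one by a single coordinate. For each vector involved, the largest coordinate, multiplied by $\varpi$ in the first component, has $L^p$ norm at most $C$ in (A) and $Cp$ in (B). □

For the next lemma, fix $T\ge1$ and weights $\mu_1,\dots,\mu_N>0$. Put $\delta(s)=1\wedge(T-s)$. Let $\zeta$ have independent coordinates $\zeta_j\sim N(0,1/\mu_j)$.

LEMMA 3.4. *Let $\mathbf M$ be a continuous martingale in $\mathbb R^N\times\mathbb R^N$ with $\mathbf M(0)=0$ and $d\langle\mathbf M\rangle=Q_s\,ds$, where $Q$ is bounded. Let $\Sigma_s$ be a Lipschitz family of covariance matrices with*

$$\Sigma_s\ge c_0\delta(s)\,(0\oplus\operatorname{diag}\mu).$$

*Let $K_s$ be a bounded measurable process of $2N\times N$ matrices such that the square matrix $(0\ \ K_s)$ has symmetric part $Q_s+\dot\Sigma_s$. If $\Gamma_s\sim N(0,\Sigma_s)$ and $\zeta$ are independent of $(\mathbf M,K)$, then*

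$$d_p(\Gamma_0,\mathbf M(T)+\Gamma_T)\le\frac1{2\sqrt{c_0}}\int_0^T\big\||K_s\zeta|\big\|_p\frac{ds}{\sqrt{\delta(s)}}.$$

PROOF. Realize $\Gamma_s$ as the sum of $\sqrt{c_0\delta(s)}\,(0,(\mu_j\zeta_j)_j)$ and an independent Gaussian vector. Put $V_s=\mathbf M(s)+\Gamma_s$. For $f\in C_c^\infty$, apply Itô's formula to $(s,x)\mapsto Ef(x+\Gamma_s)$, and then integrate by parts in $\zeta$. For almost every $s$,

$$\frac d{ds}Ef(V_s)=\frac12E\operatorname{tr}\big[(Q_s+\dot\Sigma_s)\nabla^2f(V_s)\big]=\frac{E\langle\nabla f(V_s),K_s\zeta\rangle}{2\sqrt{c_0\delta(s)}}.$$

Thus the laws of $V_s$ solve the continuity equation with velocity

$$\mathbf v_s(x)=\frac{E[K_s\zeta\mid V_s=x]}{2\sqrt{c_0\delta(s)}},$$

and $\int_0^TE|\mathbf v_s(V_s)|^{3/2}ds<\infty$. The superposition principle [1, Theorem 8.2.1] then gives a random absolutely continuous path $x_s$ with $\dot x_s=\mathbf v_s(x_s)$ and with $x_s$ distributed as $V_s$ for each $s$. Minkowski's and Jensen's inequalities bound $\||x_T-x_0|\|_p$ as claimed. □

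To choose $K$, we need averaging operators. Put $x_j=\mu_1+\dots+\mu_j$ and $J_j=[x_{j-1},x_j)$. Let $\mathcal D_m$ be the set of intervals $[i2^m,(i+1)2^m)$, $i\ge0$. For such an interval $I$, define $\pi_I\in\mathbb R^N$ by $\pi_I(j)=|I\cap J_j|/\mu_j$. Then $\sum_{I\in\mathcal D_m}\pi_I\equiv1$ and $\langle\pi_I,\mu\rangle\le2^m$. Set

$$P_my=2^{-m}\sum_{I\in\mathcal D_m}\pi_I\sum_j\pi_I(j)\mu_jy_j\quad\text{if }2^m\le x_N,$$

and $P_m=0$ otherwise. As $m\to-\infty$, $P_m$ tends to the identity, which we denote by $P_{-\infty}$.

Let $\mathbf 1_r$ be the indicator vector of $\{1,\dots,r\}$. Three facts follow directly from the definition:

$$\mathbf 1_r-P_m\mathbf 1_r=\pi_I(\mathbf 1_r-\beta),\qquad x_r\in I\in\mathcal D_m,\quad0\le\beta\le1;\tag{3.1}$$

$$(P_m-P_{m+1})\mathbf 1_r=\beta'\pi_{I'}+\beta''\pi_{I''},\qquad|\beta'|,|\beta''|\le1;\tag{3.2}$$

$$E(P_m\zeta)_j^2\le2^{-m}.\tag{3.3}$$

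In (3.1) the product is coordinatewise. In (3.2), $I'$ and $I''$ are the halves of the interval in $\mathcal D_{m+1}$ that contains $x_r$.

We now describe the martingales that will be used. Let $T\ge2$. Let $U_j$ be continuous martingales on $[0,T]$ that equal $Y_j(s)$ for $s\le1$ and then continue as independent standard Brownian motions, with $U_j(T)-U_j(T-1)=\chi_j$. Thus $d\langle U_i,U_j\rangle=\varrho_{ij}(s)\,ds$, where $\varrho_{ij}$ is deterministic and $|\varrho_{ij}|\le C\rho_{i-j}$. We require $v_j$ and $\xi_j^\circ-\sqrt{v_j}\chi_j$ to be measurable at time $T-1$.

A *piece* $k$ consists of a level $m_k\in\mathbb Z\cup\{-\infty\}$ and bounded predictable processes $D_j^k$, attached to $j$ and constant in time on $(T-1,T]$. Pieces of level $-\infty$ are deterministic. Given a family of pieces, put

$$M_j^k(s)=\int_0^sD_j^k\,dU_j,\qquad M=\sum_kP_{m_k}^*M^k,\qquad R=\xi^\circ-M(T),$$

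$$A^{kl}_{ij}=\varrho_{ij}\big(D_i^kD_j^l-ED_i^kD_j^l\big),$$

$$\Psi_r^{kl}=\sum_{m\ge m_k}\big\langle(P_m-P_{m+1})\mathbf 1_r,\ A^{kl}(P_{m\vee m_l}+P_{(m+1)\vee m_l})\zeta\big\rangle,$$

$$\Phi^l_r=1_{\{s<1\}}\sum_j\theta_{rj}(D_j^l-ED_j^l)(P_{m_l}\zeta)_j .$$

If $m_k=m_l=-\infty$, then $A^{kl}=0$. If only $m_k=-\infty$, the terms of $\Psi^{kl}_r$ with $m<m_l$ telescope to

$$2\big\langle\mathbf 1_r-P_{m_l}\mathbf 1_r,\ A^{kl}P_{m_l}\zeta\big\rangle.\tag{3.4}$$

In our applications, apart from finitely many pieces, $\sup|D^k|$ decays geometrically while $|m_k|$ grows linearly. Hence all the matrix series below converge uniformly.

PROPOSITION 3.5. *If $Ev_j\ge2c_0\mu_j$ for all $j$, then the distance $d_p$ from $(\phi^\circ,\xi^\circ)$ to its Gaussian counterpart is at most*

$$\big\||R|_*\big\|_p+3\big\||\hat R|_*\big\|_p+\frac1{\sqrt{c_0}}\int_0^T\Big(\sum_{k,l}\big\|\max_r|\Psi_r^{kl}|\big\|_p+\varpi\sum_l\big\|\max_r|\Phi_r^l|\big\|_p\Big)\frac{ds}{\sqrt{\delta(s)}}.$$

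PROOF. Let $\mathbf M(s)=\big((\nu_jY_j(s\wedge1))_j,M(s)\big)$ and

$$\Sigma_s=\operatorname{Cov}(\mathbf M(T)-\mathbf M(s))+(0\oplus\operatorname{Cov}R).$$

Put $\Xi'=M(T)-M(T-1)$ and $\Xi''=(\sqrt{v_j}\chi_j)_j-\Xi'$. The first summand of $\Sigma_s$ is at least $\delta(s)(0\oplus\operatorname{Cov}\Xi')$. Since $R-\Xi''$ is measurable at time $T-1$, we have $\operatorname{Cov}R\ge\operatorname{Cov}\Xi''$. Finally,

$$\operatorname{Cov}\Xi'+\operatorname{Cov}\Xi''\ge\tfrac12\operatorname{Cov}(\Xi'+\Xi'')=\tfrac12\operatorname{diag}(Ev_j).$$

So $\Sigma_s$ satisfies the hypothesis of Lemma 3.4, and $Q_s+\dot\Sigma_s=Q_s-EQ_s$.

The upper left block of $Q_s-EQ_s$ is zero. Its upper right block is

$$1_{\{s<1\}}\sum_l\big(\nu_i\varrho_{ij}(D_j^l-ED_j^l)\big)_{ij}P_{m_l},$$

and we take twice this matrix as the upper block of $K_s$. The lower right block is the limit, as $m\to-\infty$, of

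$$A_m=\sum_{k,l}P^*_{m\vee m_k}A^{kl}P_{m\vee m_l},$$

which vanishes for large $m$. Because $(A^{kl})^*=A^{lk}$, the difference $A_m-A_{m+1}$ is the symmetric part of

$$\sum_{k,l}(P_{m\vee m_k}-P_{(m+1)\vee m_k})^*A^{kl}(P_{m\vee m_l}+P_{(m+1)\vee m_l}).$$

We take the sum of these matrices over $m$ as the lower block of $K_s$. The partial sums of the two components of $K_s\zeta$ are then $2\sum_l\Phi_r^l$ and $\sum_{k,l}\Psi_r^{kl}$. So Lemma 3.4 bounds $d_p(\Gamma_0,\mathbf M(T)+\Gamma_T)$ by the integral term.

Since $\Gamma_T$ has the law of $(0,\hat R)$, the vector $(\phi^\circ,\xi^\circ)$ is within $\||R|_*\|_p+\||\hat R|_*\|_p$ of $\mathbf M(T)+\Gamma_T$. Its Gaussian counterpart and $\Gamma_0$ are each within $\||\hat R|_*\|_p$ of the Gaussian counterpart of $\mathbf M(T)$. □

A coupling of $(\phi,\xi)$ with its Gaussian counterpart extends, by conditional distributions, to a coupling of $(F,B_n)$ with $(F',G_n)$. By (1.1), $E|F(t)-F(s)|^2\le2|t-s|^{1/2}$. Dudley's bound and Gaussian concentration therefore show that the largest oscillation of $F$ between consecutive grid points has $L^p$ norm at most $Cn^{-1/4}\sqrt{p+\log n}$. So it suffices to couple the vectors.

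THEOREM 3.6. *Suppose that Assumption 3.1 holds, and let $p>2$. For every $n\ge2$, there is a coupling of $(F,B_n)$ and $(F',G_n)$ satisfying (1.2), with $C_p$ depending only on $p$.*

PROOF. If $N=n+1$, put $\xi_N=0$. We may assume that the right side of the first bound in (1.2) is finite and nonzero, and normalize to setting (A). By adding $\varepsilon$ times independent normal variables to the $\xi_j$ and letting $\varepsilon\to0$, we may also assume that $\mu_j:=Ev_j>0$. It remains to bound the expression in Proposition 3.5 by a constant. Take $T=2$ and $q=4p+1$.

*The pieces.* Let $\lambda_k=2^{-k}$ and $\mathcal S_k=(\lambda_k/2,\lambda_k]$ for $k\ge0$, and let $\mathcal S_{-1}=(1,\infty)$. Let $\xi_j^k$ be the centered version of $\xi_j^\perp1_{\{|\xi_j^\perp|\in\mathcal S_k\}}$, and put

$$g_j^k=\sqrt{v_j}\,1_{\{\sqrt{v_j}\in\mathcal S_k\}},\qquad\Theta_j^k=E[\xi_j^k\mid\mathcal Y]+g_j^k\chi_j,\qquad V_j^k=E\big[(\xi_j^\perp)^2;|\xi_j^\perp|\in\mathcal S_k\big]+E(g_j^k)^2.$$

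Then $\xi_j^\circ=c_jY_j+\sum_{k\ge-1}\Theta_j^k$, and $\sum_j(|c_j|^p+E|\xi_j^\perp|^p+Ev_j^{p/2})\le C$.

For each $k\ge0$ we define two pieces, both assigned the size $\lambda_k$.

The *nonlinear* piece has level $m_k=\lceil-3k/2\rceil$, so that $\lambda_k^2\le\lambda_k^{3/2}\le2^{m_k}\le2\lambda_k^{3/2}$. Its integrand is the one given by Lemma 3.2(b) for $\xi_j^k$ on $[0,1]$, and is $g_j^k$ on $(1,2]$. Thus $M^k(2)=\Theta^k$, and

$$E(D_j^k)^2\le CV_j^k,\qquad V_j^k\le C(\mu_j\wedge\lambda_k^2),\qquad\sum_jV_j^k\le C\lambda_k^{2-p}.\tag{3.5}$$

The *linear* piece has level $-\infty$ and integrand $c_j1_{\{|c_j|\in\mathcal S_k\}}1_{[0,1]}$. It has at most $C\lambda_k^{-p}$ nonzero coordinates.

Every piece $k$, of either kind, satisfies

$$|D_j^k|\le C\lambda_k,\qquad\sum_jE(D_j^k)^2\le C\lambda_k^{2-p}.\tag{3.6}$$

*The remainder.* We have $R=\Theta^{-1}+\sum_{k\ge0}(\Theta^k-P_{m_k}^*\Theta^k)$. For the first term, $\sum_jE|\Theta_j^{-1}|^\beta\le C$ for $\beta=1,2,p$. So (2.3) bounds $\sum_j|\Theta^{-1}_j|$ in $L^p$ by a constant.

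By (3.1), the $|\cdot|_*$ norm of the $k$th term is at most $\max_{I\in\mathcal D_{m_k}}\sum_j\pi_I(j)|\Theta_j^k|$. Since $E|\Theta_j^k|\le CV_j^k/\lambda_k$, each of these sums has mean at most $C2^{m_k}/\lambda_k\le C\lambda_k^{1/2}$. Also $E|\Theta_j^k|^q\le C\lambda_k^{q-2}V_j^k$. By (2.3) and (3.5), their $q$th absolute central moments add up to at most

$$C\sum_I\big(\langle\pi_I,V^k\rangle^{q/2}+\lambda_k^{q-2}\langle\pi_I,V^k\rangle\big)\le C2^{m_k(q/2-1)}\lambda_k^{2-p}\le C\lambda_k.\tag{3.7}$$

Summing over $k$ gives $\||R|_*\|_p\le C$.

For $\hat R$, note that $\operatorname{Cov}\Theta^k\le C\operatorname{diag}V^k$ by (2.3). Jensen's inequality lets us replace $\hat\Theta^k$ by a vector of independent normal variables with variances $CV_j^k$. By (3.1) and Doob's inequality, the $q$th moment of the $k$th term is then bounded by (3.7). The term $k=-1$ is bounded because $\sum_jV_j^{-1}\le C$. Thus $\||\hat R|_*\|_p\le C$.

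*The terms $\Psi$.* Fix $s$ and pieces $k,l$, not both linear. Put $(k_0,l_0)=(k,l)$ if $k$ is nonlinear, and $(k_0,l_0)=(l,k)$ otherwise. By (3.1)–(3.4), $\max_r|\Psi_r^{kl}|$ is at most a constant times a sum of quantities

$$\max_{I\in\mathcal D_m}\max_u|\langle u,A^{kl}z\rangle|,\tag{3.8}$$

with at most two terms for each $m\ge m_{k_0}$. Here $z$ is a centered Gaussian vector, independent of $A^{kl}$, with $Ez_j^2\le C2^{-m}$. For each $I$, $u$ ranges over at most $C\lambda_{l_0}^{-p}$ vectors with $0\le u\le\pi_I$.

Indeed, only $u=\pi_I$ is needed except in the term (3.4). In that term $k$ is linear, so $A^{kl}$ has at most $C\lambda_k^{-p}$ nonzero rows. The vectors $\pi_I\mathbf 1_r$ have at most $C\lambda_k^{-p}$ distinct restrictions to these rows.

Write $\langle u,A^{kl}z\rangle=\sum_d\Lambda_d$, where $\Lambda_d=\sum_iu_iA^{kl}_{i,i+d}z_{i+d}$. Put

$$\Omega_I=\sum_i\pi_I(i)E(D_i^kD_{i+d}^l)^2.$$

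Applying (2.3) conditionally on $z$, and then Minkowski's inequality, we obtain

$$E|\Lambda_d|^q\le C\rho_d^q2^{-mq/2}\big(\Omega_I^{q/2-1}+(\lambda_k\lambda_l)^{q-2}\big)\Omega_I.$$

We claim that

$$\Omega_I\le C(1+|d|)2^m\lambda_{l_0}^2,\qquad\sum_I\Omega_I\le C\lambda_{k_0}^2\lambda_{l_0}^{2-p}.$$

The second bound follows from (3.6). If $k$ is nonlinear, the first follows from (3.5) and (3.6). If $k$ is linear, then $\Omega_I\le C\lambda_k^2\sum_i\pi_I(i)V^l_{i+d}$. All but at most $|d|+2$ of the indices $i+d$ occurring here have $J_{i+d}\subset I$. Hence the sum is at most $C(2^m+(|d|+2)\lambda_l^2)$, and $\lambda_l^2\le2^m$ finishes the proof of the claim.

Using $\lambda_{k_0}^2\le2^m$ again, we conclude that

$$\sum_{I,u}E|\Lambda_d|^q\le C\rho_d^q(1+|d|)^{q/2-1}2^{-m}\lambda_{k_0}^2\lambda_{l_0}^{q-2p}.$$

Take $q$th roots. The series $\sum_d\rho_d(1+|d|)^{1/2-1/q}$ converges, and summation over $m\ge m_{k_0}$ gives

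$$\big\|\max_r|\Psi_r^{kl}|\big\|_q\le C\big(\lambda_{k_0}^{1/2}\lambda_{l_0}^{q-2p}\big)^{1/q}.$$

This is summable over $k$ and $l$, uniformly in $s$.

*The terms $\Phi$.* Only nonlinear pieces $l$ contribute. Put $\Omega_r=\sum_j\theta_{rj}^2V_j^l$. By (2.1) and (3.5), $\Omega_r\le C\lambda_l^2\log N$ and $\sum_r\Omega_r\le C\lambda_l^{2-p}\log N$. As above,

$$\sum_rE|\Phi_r^l|^q\le C2^{-m_lq/2}\sum_r\big(\Omega_r^{q/2-1}+\lambda_l^{q-2}\big)\Omega_r\le C(\log N)^{q/2}\lambda_l^{q/4-p}.$$

Since $q>4p$, we get $\varpi\sum_l\|\max_r|\Phi_r^l|\|_q\le C$. Proposition 3.5 and Lemma 3.3 complete the proof. □

THEOREM 3.7. *Suppose that Assumption 3.1 holds and that, for some $L>0$ and all $j\le n$,*

$$Ee^{|h_j(\chi)|/L}\le2,\qquad Eh_j(\chi)^2-\big(E\chi h_j(\chi)\big)^2\ge1/L.\tag{3.9}$$

*Then for every $n\ge2$ and $p\ge1$, there is a coupling of $(F,B_n)$ and $(F',G_n)$ satisfying (1.3), with $C$ depending only on $L$.*

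PROOF. Take $\xi_j=\sqrt n\,\sigma_j^2h_j(X_j)$. If $N=n+1$, let $\xi_N$ be an independent random sign. We may assume $p\ge2\vee\log N$, so that we are in setting (B). A maximum over $N$ variables then costs at most a factor $N^{1/p}\le e$ in $L^p$. Take $\mu_j=1$ and $m_k=\lceil\log_2p\rceil+12k$ for $k\ge0$.

*The pieces.* Let $\xi_j^k$ be the centered version of $\xi_j1_{\{2^{k-1}<|\xi_j|\le2^k\}}$, with the lower restriction omitted for $k=0$.

Given $\mathcal Y$, the $\alpha_j$ are independent and centered, and the law of $\alpha_j$ depends only on $(Y_j,Y_{j'})$. Skorokhod's randomized embedding, applied conditionally, realizes $\alpha_j$ as $W_j(T_j)$. Here the $W_j$ are independent Brownian motions, independent of $\mathcal Y$, and $W_j(\cdot\wedge T_j)$ is uniformly integrable. We then generate $v_j$ from its conditional law, using one further variable private to the pair. All these variables are attached to $j$. By Jensen's and Doob's inequalities, $E\exp(c\sup_{s\le T_j}|W_j(s)|)\le C$.

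Suppressing $j$ in the notation, put $\tau_{-1}=0$ and $\tau_k=8^k\wedge\inf\{s:|W_j(s)|\ge2^k\}$. For $k\ge1$,

$$P(T_j>\tau_{k-1})\le P\Big(\sup_{s\le T_j}|W_j|\ge2^{k-1}\Big)+P\Big(\sup_{s\le8^{k-1}}|W_j|<2^{k-1}\Big)\le Ce^{-c2^k}.$$

Define

$$\Theta_j^k=E[\xi_j^k\mid\mathcal Y]+W_j(T_j\wedge\tau_k)-W_j(T_j\wedge\tau_{k-1})+1_{\{k=0\}}\sqrt{v_j}\chi_j.$$

The Brownian increment here is at most $2^{k+1}1_{\{T_j>\tau_{k-1}\}}$ in absolute value. Hence

$$\xi^\circ=\sum_k\Theta^k,\qquad E\exp\Big(c\sum_k|\Theta_j^k|\Big)\le C,\qquad\|\Theta_j^k\|_4\le Ce^{-c2^k}.\tag{3.10}$$

Let $k_*$ be the largest $k$ with $P_{m_k}\ne0$, or $0$ if there is none, and let $T=2+8^{k_*}$. On $[1,T-1]$, let $U_j$ have the increments of $W_j(s-1)$. At time $T-1$, add the rest of $W_j$ and the variables $v_j$ to the filtration.

For $k\le k_*$, define $D_j^k(s)$ as follows. On $[0,1]$ it is given by Lemma 3.2(b) for $\xi_j^k$. On $(1,T-1]$ it is $1_{\{\tau_{k-1}<s-1\le\tau_k\wedge T_j\}}$. On $(T-1,T]$ it is $1_{\{k=0\}}\sqrt{v_j}$. Then $M^k(T)=\Theta^k$, and

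$$|D_j^k|\le C2^k,\qquad E(D_j^k)^2\le Ce^{-c2^k},\qquad D^k_j=0\ \text{ on }(1+8^k,T-1].\tag{3.11}$$

*The remainder.* We have $\langle\mathbf 1_r,R\rangle=\sum_j\psi_j$, where

$$\psi_j=\sum_{k\ge0}(\mathbf 1_r-P_{m_k}\mathbf 1_r)_j\Theta_j^k.$$

By (3.1), the $k$th coefficient is at most $1_{\{|j-r|\le2^{m_k}\}}$ in absolute value. By (3.10), $Ee^{c|\psi_j|}\le C$ and

$$\Big(\sum_j\|\psi_j\|_4^2\Big)^{1/2}\le C\sum_k2^{m_k/2}e^{-c2^k}\le C\sqrt p.$$

Inequality (2.4), with $\ell$ a large constant, shows that $\langle\mathbf 1_r,R\rangle$ has $L^p$ norm at most $Cp$. By (2.3), its variance is at most $Cp$. Therefore $\||R|_*\|_p+\||\hat R|_*\|_p\le Cp$.

*The terms $\Psi$.* Fix $r,k,l$ and $s$. Write $\Psi_r^{kl}=\sum_d\Lambda_d$, where $\Lambda_d=\sum_iA^{kl}_{i,i+d}z_i$ and

$$z_i=\sum_{m\ge m_k}\big((P_m-P_{m+1})\mathbf 1_r\big)_i\big((P_{m\vee m_l}+P_{(m+1)\vee m_l})\zeta\big)_{i+d}=\sum_jH_{ij}\zeta_j.$$

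Now $0\le(P_m)_{ij}\le2^{-m}1_{\{|i-j|<2^m\}}$. Together with (3.2), this gives

$$|H_{ij}|\le C\sum_{m\ge m_k}\frac{1_{\{|i-r|+|j-r-d|\le8\cdot2^{m\vee m_l}\}}}{2^{m\vee m_l}}\le\frac{C(1+l)}{2^{m_k\vee m_l}+|i-r|+|j-r-d|}.$$

Up to the factor $C(1+l)$, the matrix $H$ thus has Hilbert–Schmidt norm at most $\sqrt{\log N}$ and rows of Euclidean norm at most $2^{-(m_k\vee m_l)/2}$. By Hilbert's inequality, its operator norm is at most $C(1+l)$. Gaussian concentration yields

$$\Big\|\big(\textstyle\sum_iz_i^2\big)^{1/2}\Big\|_p\le C(1+l)\sqrt p,\qquad\big\|\max_i|z_i|\big\|_p\le C(1+l)2^{-6(k\vee l)}.$$

By (3.11), $|A^{kl}_{i,i+d}|\le C\rho_d2^{k+l}$ and $E(A^{kl}_{i,i+d})^2\le C\rho_d^2e^{-c2^{k\vee l}}$. Apply (2.4) conditionally on $\zeta$, with $\ell=C\rho_d2^{k+l}\max_i|z_i|$. This gives

$$\|\Lambda_d\|_p\le C\rho_d(1+l)\,p\,2^{-4(k\vee l)}.$$

The set of times at which $A^{kl}\ne0$ has measure at most $C8^{k\wedge l}$ with respect to $\delta(s)^{-1/2}ds$. So the terms $\Psi$ contribute at most

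$$Cp\sum_{k,l}(1+l)2^{-(k\vee l)}\le Cp.$$

*The terms $\Phi$.* Put $z_j=\theta_{rj}(P_{m_l}\zeta)_j$. By (2.1), (3.3) and $\log N\le p$,

$$\Big\|\big(\textstyle\sum_jz_j^2\big)^{1/2}\Big\|_p\le C\sqrt p\,2^{-6l},\qquad\big\|\max_j|z_j|\big\|_p\le C2^{-6l}.$$

The same use of (2.4) gives $\|\Phi_r^l\|_p\le Cp\,2^{-5l}$, which is summable in $l$. Proposition 3.5 and Lemma 3.3 complete the proof. □

**4. Examples.**

4.1. *Convergence in law.* We first deduce the qualitative theorem.

COROLLARY 4.1. *Suppose that Assumption 3.1 holds, that $\sup_{n,j}Eh_j(\chi)^2<\infty$, and that $E|B_n(t)-B_n(s)|^2\to\kappa^2(t-s)$ for all $0\le s<t$. Suppose also that, for all $\varepsilon,t>0$,*

$$\frac1n\sum_{j\le nt}E\big[h_j(\chi)^2;|h_j(\chi)|>\varepsilon\sqrt n\big]\to0.\tag{4.1}$$

*Then $(F,B_n)\Rightarrow(F,\kappa B)$, where $B$ is a standard Brownian motion independent of $F$.*

PROOF. By the self-similarity of $F$, it suffices to work on $[0,1]$. Let $\xi_j=\sigma_j^2h_j(X_j)$. Choose $\varepsilon_n\to0$ such that $\varepsilon_n^{-1}\sum_jE[\xi_j^2;|\xi_j|>\varepsilon_n]\to0$. Remove from $\xi_j$ the centered version of $\xi_j1_{\{|\xi_j|>\varepsilon_n\}}$. This changes $B_n$ by a process whose supremum tends to $0$ in $L^1$ and, by (2.3), whose variance tends to $0$. We may therefore assume that $\sum_jE|\xi_j|^3\to0$.

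By Theorem 3.6, it is enough to treat $(F',G_n)$. The covariance of $G_n$ converges to that of $\kappa B$ by polarization. By (2.3),

$$E|G_n(t)-G_n(s)|^2\le C(\lfloor nt\rfloor-\lfloor ns\rfloor)/n,$$

which gives tightness of these Gaussian processes. Finally, $|c_j|\le Cn^{-1/2}$, so (2.1) gives

$$|EF(t_r)B_n(t)|\le Cn^{-1/4}\sum_j|\theta'_{rj}c_j|\le Cn^{-1/4}.\qquad\square$$

Assumption 3.1 of [23] gives $|h_j(x)|\le L_j(1+x^2)$ with $\sup_jEL_j^2<\infty$. If the $L_j^2$ are uniformly integrable, then (4.1) holds. Some such addition is needed. Let $h_j(x)=\omega_j(x^2-1)$, where $\omega_j=\pm j$ with probability $1/(2j^2)$ each, and $\omega_j=0$ otherwise. The hypotheses of [23, Theorem 3.8] hold with $\kappa^2=4/\pi$. Yet almost surely only finitely many $\omega_j$ are nonzero, so $B_n\to0$ in probability.

4.2. *Identically distributed functions and alternating signs.* Let $h$ be a measurable random function with $Eh(\chi)=0$ and $Eh(\chi)^2<\infty$. Assume it is *nonlinear*, meaning that $Eh(\chi)^2>(E\chi h(\chi))^2$. Fix $\iota\in\{1,-1\}$, and let $h_j$ be $\iota^j$ times independent copies of $h$. With $H_q$ the Hermite polynomials, put

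$$f(x)=\sum_{q\ge1}\frac{(Eh(\chi)H_q(\chi))^2}{q!}x^q,\qquad\kappa^2=\frac2\pi\Big(Eh(\chi)^2+2\sum_{d\ge1}\iota^df(-\gamma_d/2)\Big).$$

THEOREM 4.2. *We have $\kappa>0$. Let $F'$ be a copy of $F$, and let $B$ be a standard Brownian motion independent of $F'$.*

(a) *If $E|h(\chi)|^p<\infty$ for some $p>2$, there are couplings of $(F,B_n)$ and $(F',B)$ with*

$$\big\|\sup|B_n-\kappa B|\big\|_p=o(n^{1/p-1/2}),\qquad\big\|\sup|F-F'|\big\|_p=O(n^{-1/4}\log n).$$

(b) *If $Ee^{\varepsilon|h(\chi)|}<\infty$ for some $\varepsilon>0$, then for every $n\ge2$ and $p\ge1$ there is a coupling satisfying (1.3) with $\kappa B$ in place of $G_n$.*

(c) *If there are couplings with $E\sup|B_n-\kappa B|=O(n^{-1/2}\log n)$, then $Ee^{\varepsilon|h(\chi)|}<\infty$ for some $\varepsilon>0$.*

PROOF. Take $\xi_j=\sqrt n\,\sigma_j^2h_j(X_j)=(2\pi)^{-1/2}\nu_j^2h_j(X_j)$, $\mu_j=1$ and $\varpi=1$. We first show that

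$$d_p\big(\widehat{(\phi,\xi)},\ (\phi,(\kappa\chi_j)_j)\big)\le C(p+\log N).\tag{4.2}$$

Let $A=\operatorname{Cov}\xi-\kappa^2\mathrm{Id}$. We have $\nu_j^2=2+O(j^{-3/2})$. For $i\ne j$,

$$EX_iX_j=-\gamma_{|i-j|}/2+O((i+j)^{-3/2}).$$

Since $f(0)=0$ and $f$ is Lipschitz on $[-\frac12,\frac12]$, it follows that

$$A_{ij}=A^\infty(i-j)+O((i+j)^{-3/2}),\qquad|A^\infty(d)|\le C\rho_d,\qquad\sum_{d\in\mathbb Z}A^\infty(d)=0.\tag{4.3}$$

Lemma 3.2(a), applied to the variables $x_j\phi_j+y_j\xi_j$, shows that $\operatorname{Cov}(\phi,\xi)\ge c(0\oplus\mathrm{Id})$. By (4.3), $\operatorname{Var}(\sum_{j\le N}\xi_j)/N\to\kappa^2$, so $\kappa^2\ge c$.

Apply Lemma 3.4 with $T=1$, $\mathbf M=0$, and $\Sigma_s$ the linear interpolation between the two covariances in (4.2). As the upper block of $K$ take $(2E\phi_i\xi_j)_{ij}$. As the lower block take

$$\sum_{m\ge0}(P_m-P_{m+1})A(P_m+P_{m+1}).$$

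Here $P_m$ is symmetric and $P_0=\mathrm{Id}$. The $r$th partial sum of the upper component of $K\zeta$ is $2\sum_j\theta'_{rj}c_j\zeta_j$. By (2.1), its variance is at most $C\log N$.

For the lower component, put $y^m=A(P_m-P_{m+1})\mathbf 1_r$. If $I\in\mathcal D_m$, then (4.3) gives

$$\sum_j|(A\pi_I)_j|\le C\sum_d\rho_d(|d|\wedge2^m)+C\sum_i\pi_I(i)\,i^{-1/2}\le C2^{m/2}.$$

Hence $\sum_j|y_j^m|\le C2^{m/2}$, by (3.2). Also $|y_j^m|\le C2^m|j-r|^{-3/2}$ when $|j-r|\ge2^{m+2}$. It follows that

$$\big|((P_m+P_{m+1})y^m)_j\big|\le C\min\big(2^{-m/2},\,2^m\rho_{j-r}\big).$$

The sum over $m$ is at most $C(1+|j-r|)^{-1/2}$. So the partial sums of the lower component also have variance at most $C\log N$, and (4.2) follows.

Filling in $B$ between grid points costs at most $C\sqrt{(p+\log n)/n}$ in $L^p$. Thus (b) follows from (4.2) and Theorem 3.7.

For (a), fix $\varepsilon>0$ and write $\xi_j=\xi_j'+\xi_j''$, where $\xi''_j$ is the centered version of $\xi_j1_{\{|\xi_j|>\varepsilon n^{1/p}\}}$. Then $\sum_jE|\xi_j''|^\beta=o(n^{\beta/p})$ for $\beta=1,2,p$. The argument used for $\Theta^{-1}$ in Theorem 3.6 shows that $|\xi''|_*$ and $|\widehat{\xi''}|_*$ are $o(n^{1/p})$ in $L^p$. Theorem 3.6 with exponent $2p$ approximates $\xi'$ with error at most $C\varepsilon^{1/2}n^{1/p}$. Let $\varepsilon\to0$ slowly, and use (4.2).

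For (c), the continuity of $B$ implies that, in any coupling,

$$2\sqrt n\sup|B_n-\kappa B|\ge\max_{j\le n}|\xi_j|.\tag{4.4}$$

By (2.2) and $\nu_j^2\ge\sqrt2$,

$$P\Big(\max_{j\le n}|\xi_j|\le x\Big)\le\exp\Big(-\frac n8P\big(|h(\chi)|>\sqrt\pi\,x\big)\Big).\tag{4.5}$$

Under the hypothesis of (c), the left side is at least $1/2$ for $x=C\log n$. Hence $P(|h(\chi)|>C'\log n)\le C/n$ for all $n\ge2$, which gives an exponential moment. □

4.3. *Sharpness.* Suppose that $P(|h(\chi)|>x)\ge e^{-Cx}$ for large $x$. Then (4.4) and (4.5) show that every coupling has error at least $cn^{-1/2}\log n$ with probability tending to one. Combined with Theorem 4.2(b), this shows that $n^{-1/2}\log n$ is the exact order of approximation for the three sums

$$\sum_{j\le nt}\Delta F_j^2\operatorname{sgn}(\Delta F_j),\qquad\sum_{j\le nt}(\Delta F_j^2-\sigma_j^2),\qquad\sum_{j\le nt}(-1)^j\Delta F_j^2$$

of [23, Section 4]. For the last one, note that $\sum_{j\le nt}(-1)^j\sigma_j^2=O(n^{-1/2})$. Taking instead a tail of order $x^{-p}(\log x)^{-2}$ shows, in the same way, that the exponent in Theorem 4.2(a) cannot be lowered. Hence neither can the one implied by (1.2).

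The logarithmic order is also exact for every bounded nonlinear $h$, such as $h=\operatorname{sgn}$. Divide $[0,1]$ into windows of $\lfloor\varepsilon\log n\rfloor$ steps. Over each window, $\sqrt n\,B_n$ changes by at most $C\varepsilon\log n$. With probability tending to one, $\sqrt n\,B$ changes by at least $\sqrt\varepsilon\log n$ over some window. For small $\varepsilon$, this forces an error of order $n^{-1/2}\log n$.

Finally, the second condition in (3.9) cannot simply be dropped. Let $n=m^2$, and let $h_j$ be constant in $x$. Choose it so that $\sqrt n\,\sigma_j^2h_j=\pm\log m$ with probability $1/(2m)$ each, and $0$ otherwise. The first condition in (3.9) holds with $L=\sqrt\pi$.

Put $k=\lfloor\frac12\log m/\log\log m\rfloor$. A block of $m$ consecutive terms has exactly $k$ nonzero terms, all positive, with probability at least $c(2k)^{-k}\ge cm^{-1/2}$. So with probability tending to one, one of the $m$ disjoint blocks has sum $k\log m$, while all the corresponding Gaussian block sums are $O((\log m)^{3/2})$. The error is therefore at least $cn^{-1/2}(\log n)^2/\log\log n$.
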